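\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\figurename}{Algorithm}

\title{A Short Proof of Fast Spectral Mean Estimation\\ with Sub-Gaussian Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of estimating a mean in $\R^d$ from $n$ samples when only a finite covariance is assumed and a few samples are adversarial. Lei, Luh, Venkat and Zhang (COLT '20) showed that a spectral algorithm attains the sub-gaussian error at confidence $1-\delta$ in time $O(nd)+\widetilde O(k^2d)$, where $k$ is of order $\log(1/\delta)$. Their proof and its later simplifications combine a bound on an empirical process with the analysis of a reweighting or filtering scheme.

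In this work, we give a self-contained proof of about two pages. The algorithm splits the data into $k$ buckets and repeatedly deletes a random \emph{pair} of bucket means, chosen in proportion to their squared distance along an approximate top eigenvector. When half of the bucket means are gone, it averages the rest.

The analysis has two steps. A barrier argument, which needs only Markov's inequality and the Sherman--Morrison formula, shows that most bucket means form a set of small covariance. A counting argument shows that the survivors have comparably small covariance. No empirical process, duality, rounding, regret bound or pruning is involved.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a random vector in $\R^d$ with unknown mean $\mu$ and unknown covariance $\Sigma$. From $n$ independent copies of $X$, we wish to compute a point that is close to $\mu$ with probability $1-\delta$. If $X$ is Gaussian, the sample average has error $O(r_\delta)$, where
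\[
r_\delta=\sqrt{\frac{\Tr(\Sigma)}{n}}+\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{n}}
\]
is called the \emph{sub-gaussian rate}. If $X$ is heavy-tailed, the error of the sample average can grow polynomially in $1/\delta$. Other estimators attain $O(r_\delta)$ for every distribution with finite covariance, and some of them are fast. Their analyses, however, draw on several separate theories. This paper addresses the following question:
\begin{center}
\textit{Can a fast sub-gaussian mean estimator be analyzed in full, from first principles, in a few paragraphs?}
\end{center}

\paragraph{Median-of-means paradigm}
The usual first step is to split the data into $k=\Theta(\log(1/\delta))$ buckets and compute their averages $Z_1,\dots,Z_k$. On the real line, the median of the $Z_i$ is sub-gaussian. In $\R^d$, \citet{LM} proved that with high probability, simultaneously for all unit vectors $v$, most $i$ satisfy $|\ip{Z_i-\mu}{v}|=O(r_\delta)$. This \emph{Lugosi--Mendelson condition} gave the first sub-gaussian estimator in high dimensions. It is proved by symmetrization, the contraction principle and the bounded differences inequality.

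\paragraph{Computational considerations}
The first polynomial-time estimator is due to \citet{Hop}. Faster ones, also based on semidefinite programming, were found by \citet{CFB} and \citet{DL}. \citet{LLVZ} showed that approximate eigenvectors suffice. Starting from the Lugosi--Mendelson condition, they prune the data and run a descent procedure. Each descent step is computed by multiplicative weights with Bregman projections, followed by Gaussian rounding.

The simplest later proofs that we know are those of \citet{HLZ} and \citet{DKP}. Both show that most bucket means have a small second moment matrix about $\mu$, and then apply an algorithm from robust statistics, such as the filter of \citet{DKKLMS}. For the first step, they use an extension of the Lugosi--Mendelson condition from vectors to positive semidefinite matrices, which comes from Gaussian rounding, and then apply minimax duality. For the second, Diakonikolas et al.\ appeal to the theory of stability-based algorithms. Hopkins et al.\ use pruning and a regret bound, and they reach time $\widetilde O(k^2d)$ through the matrix multiplicative weights method of \citet{DHL}. We keep this two-step plan and replace each step by a direct argument.

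\paragraph{Our result}
We prove the main theorem of \citet{LLVZ} in the following slightly stronger form.

\begin{theorem}\label{thm:main}
Let $e^{-n}\le\delta<1$ and $k=\min\{n,\lceil 3600\log(1/\delta)\rceil\}$. Suppose the input consists of $n$ points $\mathcal G\cup\mathcal B$, where $\mathcal G$ is an i.i.d.\ sample from a distribution on $\R^d$ with mean $\mu$ and covariance $\Sigma$, and $\mathcal B$ is arbitrary with $|\mathcal B|\le k/20$. There is an algorithm that, given only the points and $\delta$, runs in time $O(nd+k^2d\log(2d))$ and returns $\widehat\mu$ such that, with probability at least $1-\delta$,
\[
\|\widehat\mu-\mu\|\le C\left(\sqrt{\frac{\Tr(\Sigma)}{n}}+\sqrt{\frac{\|\Sigma\|\log(1/\delta)}{n}}\right).
\]
Here $C$ is an absolute constant.
\end{theorem}

The original statement allows $k/200$ arbitrary points and time $O(nd+k^2d\,\mathrm{polylog}(k,d))$. Lei et al.\ assume throughout that $k\le n/2$ (see their Section~2), so the cap at $n$ is inactive in their setting. Some such restriction is needed, since otherwise every input point could be arbitrary. Like theirs, our algorithm is spectral: its only subroutine is power iteration.

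\paragraph{Other related works}
Both of our steps adapt known ideas. The barrier method is due to \citet{BSS}, and \citet{SV} applied it to independent random vectors with more than two moments. Our dimension-free potential, with the barrier moving in the direction of the covariance, follows the sparsification argument of \citet{CNW}.

Deleting one random point in proportion to its squared projection goes back at least to \citet{XCM}. The algorithm closest to ours is that of \citet{PBR}, who apply this rule to mean estimation and stop when the top eigenvalue falls below a supplied bound. Pairwise differences were used for filtering by \citet{DKKPP}, and deleting both members of a suspect pair is the idea of the classical $2$-approximation for vertex cover. From \citet{LLVZ} we take the observation that a constant fraction of the power iterations may be allowed to fail.

Recently, \citet{ORT} obtained the optimal rate for reweighting methods without buckets or Gaussian rounding, and treated higher moments as well. Their proof uses concentration of counting and truncated empirical processes, together with an analysis of mirror descent.

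\paragraph{Technical overview}
In the Lugosi--Mendelson condition, the exceptional buckets depend on the direction. Duality and rounding serve to turn it into a statement about one set of buckets that is good in every direction. We construct that set directly, for the analysis only. We reveal the bucket means one at a time and accept each one if it keeps a barrier potential small. The effect of a new point on the potential is governed by two quadratic forms that are fixed before the point is revealed. By Markov's inequality, rejections are therefore rare. The freedom to reject is the reason two moments are enough.

For the algorithm, we measure the spread of a set by summing over pairs. This quantity has no center to keep track of, and it can only decrease under deletions. While the current set is much more spread out than the good set, a random pair is very likely to contain a bad point. Bad points are few, so this cannot last for $k/4$ rounds. Once the spread is small it stays small, whatever is deleted afterwards. Hence the algorithm needs no stopping rule, no initial estimate and no knowledge of the scale, and a failed power iteration costs just one round.

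\paragraph{Organization}
Section~\ref{sec:prelim} fixes the model and states the one property of the data that we use. Section~\ref{sec:barrier} proves that this property holds. Section~\ref{sec:algo} gives the algorithm and proves Theorem~\ref{thm:main}. Two standard facts are proved in Appendix~\ref{apx:facts}.

\section{Preliminaries and Assumptions}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\preceq$ for the semidefinite order. Arithmetic operations and draws of uniform or Gaussian variables have unit cost. Set
\[
L=5e^{60},\qquad \rho^2=\frac{2L\,(\Tr(\Sigma)+k\|\Sigma\|)}{n}.
\]
This value of $L$ keeps the arithmetic short; $L=1500$ is enough in the setting of Lei et al.\ (Remark~\ref{rem:const}).

We allow a stronger adversary than the theorem requires. It sees $n$ i.i.d.\ samples, replaces at most $k/20$ of them, and lists the result in any order. To recover the model of Theorem~\ref{thm:main}, pad $\mathcal G$ with further samples and let the adversary replace those by $\mathcal B$.

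The algorithm shuffles its input uniformly at random and forms $k$ buckets of size $m=\lfloor n/k\rfloor\ge n/(2k)$, ignoring leftover points. Let $Z_1,\dots,Z_k$ be the bucket means. Let $\mu+Y_i$ be the mean that bucket $i$ would have if the replacements were undone. The adversary's ordering followed by the shuffle is a uniform permutation independent of the samples. Hence the $Y_i$ are independent, with $\E\,Y_iY_i^T=\Sigma/m$. Moreover, $Z_i-\mu=Y_i$ for all but at most $k/20$ indices.

\begin{assumption}[good set]\label{asp:good}
There is a set $J\subseteq[k]$ with $|J|\ge 0.9k$ such that, for all unit $v$,
\[
\sum_{i\in J}\ip{Z_i-\mu}{v}^2\le k\rho^2 .
\]
\end{assumption}

\begin{lemma}\label{lem:good}
Assumption~\ref{asp:good} fails with probability at most $e^{-k}/2$.
\end{lemma}

We prove the lemma in the next section. We also use the following two facts.

\begin{fact}[rare events]\label{fact:rare}
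Consider a random process with at most $k$ steps. Suppose that each step, given all earlier steps, is marked with probability at most $5/L$. Then the probability that at least $k/20$ steps are marked is at most $e^{-k}/2$.
\end{fact}

\begin{fact}[power iteration]\label{fact:power}
Let $W\succeq0$ be a nonzero $d\times d$ matrix, $q=\lceil\log_4(L^3d)\rceil$, $g\sim\mathcal N(0,I)$ and $v=W^qg$. Then $v^TWv>0$ almost surely, and $v^TWv\ge\frac13\|W\|\|v\|^2$ with probability at least $1-2/L$.
\end{fact}

\section{A Good Set via the Barrier Method}\label{sec:barrier}

All of the statistical work is done by the following lemma.

\begin{lemma}[key lemma]\label{lem:barrier}
Let $Y_1,\dots,Y_k\in\R^d$ be independent with $\E\,Y_iY_i^T=\Gamma$. With probability at least $1-e^{-k}/2$, there is a set $A\subseteq[k]$ with $|A|\ge0.95k$ and
\[
\sum_{i\in A}Y_iY_i^T\preceq L\Tr(\Gamma)\,I+Lk\,\Gamma .
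\]
\end{lemma}

\begin{proof}
If $\Gamma=0$, then all $Y_i$ vanish almost surely, so assume $\Gamma\ne0$. We reveal $Y_1,Y_2,\dots$ in turn and accept or reject each index. Let $M_0=L\Tr(\Gamma)I$ and
\[
M_i=M_{i-1}+L\Gamma-\mathbf 1\{i\text{ is accepted}\}\,Y_iY_i^T .
\]
We will maintain the invariant
\begin{equation}\label{eq:inv}
M_i\succ0\qquad\text{and}\qquad\Tr(\Gamma M_i^{-1})\le 1/L,
\end{equation}
which holds for $i=0$. Suppose it holds for $M=M_{i-1}$, and put $R=(M+L\Gamma)^{-1}$ and $Q=R\Gamma R\succeq0$. We have
\[
R^{-1}M^{-1}R^{-1}=M+2L\Gamma+L^2\,\Gamma M^{-1}\Gamma\succeq R^{-1}+L\Gamma .
\]
Multiplying by $R$ on the left and right gives $M^{-1}\succeq R+LQ$. Therefore
\begin{equation}\label{eq:slack}
\Tr(\Gamma R)+L\Tr(\Gamma Q)\le\Tr(\Gamma M^{-1})\le 1/L .
\end{equation}
Accept $i$ if and only if
\begin{equation}\label{eq:test}
Y_i^TRY_i\le\frac12\qquad\text{and}\qquad Y_i^TQY_i\le\frac L2\Tr(\Gamma Q).
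\end{equation}
If $i$ is rejected, then $M_i^{-1}=R$, and \eqref{eq:inv} follows from \eqref{eq:slack}. If $i$ is accepted, then $M_i=R^{-1}-Y_iY_i^T$, and the Sherman--Morrison formula gives
\[
M_i^{-1}=R+\frac{RY_iY_i^TR}{1-Y_i^TRY_i}\succ0 .
\]
By \eqref{eq:test} and \eqref{eq:slack}, $\Tr(\Gamma M_i^{-1})\le\Tr(\Gamma R)+2Y_i^TQY_i\le1/L$. So \eqref{eq:inv} holds in both cases.

The matrices $R$ and $Q$ depend only on $Y_1,\dots,Y_{i-1}$. Given these vectors, the two quadratic forms in \eqref{eq:test} have expectations $\Tr(\Gamma R)\le1/L$ and $\Tr(\Gamma Q)$. By Markov's inequality, $i$ is rejected with conditional probability at most $2/L+2/L$. By Fact~\ref{fact:rare}, the set $A$ of accepted indices has size at least $0.95k$ with the stated probability. The claimed matrix inequality is $M_k\succeq0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Apply Lemma~\ref{lem:barrier} with $\Gamma=\Sigma/m$, and let $J=\{i\in A: Z_i-\mu=Y_i\}$. Then $|J|\ge0.9k$, and the sum in Assumption~\ref{asp:good} is at most $L(\Tr(\Sigma)+k\|\Sigma\|)/m\le k\rho^2$.
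\end{proof}

\section{Filtering by Pairs}\label{sec:algo}

For a nonempty set $S\subseteq[k]$, define its mean and its \emph{spread} by
\[
\mu_S=\frac1{|S|}\sum_{i\in S}Z_i,\qquad W_S=\sum_{i,j\in S}(Z_i-Z_j)(Z_i-Z_j)^T .
\]
The spread is monotone: if $S'\subseteq S$, then $W_{S'}\preceq W_S$. The entire estimator is Algorithm~\ref{alg:main}.

\begin{figure}[htbp]
\begin{mdframed}
\begin{enumerate}
\item \textbf{Input:} $n$ points in $\R^d$ and the number of buckets $k$.
\item Shuffle the points and compute the bucket means $Z_1,\dots,Z_k$. Set $S=[k]$.
\item Repeat $\lfloor k/4\rfloor$ times, skipping the round if $W_S=0$:
\begin{enumerate}
\item Compute $v=W_S^{\,q}\,g$ for a fresh $g\sim\mathcal N(0,I)$, with $q$ as in Fact~\ref{fact:power}.
\item Draw $(i,j)\in S\times S$ with probability $\ip{Z_i-Z_j}{v}^2/(v^TW_Sv)$.
\item Delete both $i$ and $j$ from $S$.
\end{enumerate}
\item \textbf{Output:} $\widehat\mu=\mu_S$.
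\end{enumerate}
\end{mdframed}
\caption{The estimator---\textsc{PairFilter}}
\label{alg:main}
\end{figure}

\subsection{Reducing the Spread}

The next lemma holds for arbitrary points. It says that the survivors compete with any fixed large set.

\begin{lemma}[spread of the survivors]\label{lem:filter}
Fix $Z_1,\dots,Z_k\in\R^d$ and $J\subseteq[k]$ with $|J|\ge0.9k$. With probability at least $1-e^{-k}/2$ over step~3 of Algorithm~\ref{alg:main}, the final set $S$ satisfies $\|W_S\|\le L\|W_J\|$.
\end{lemma}

\begin{proof}
If $k<10$, then $J=[k]$ and the claim follows from monotonicity. Let $k\ge10$. Mark a round if it starts with $\|W_S\|>L\|W_J\|$ and deletes two indices of $J$.

Suppose a round starts with $\|W_S\|>L\|W_J\|$. Except with probability $2/L$, the vector $v$ satisfies the bound of Fact~\ref{fact:power}. Given such a $v$, both deleted indices lie in $J$ with probability
\[
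\frac{v^TW_{S\cap J}\,v}{v^TW_S\,v}\le\frac{3\|W_J\|}{\|W_S\|}<\frac3L .
\]
So every round, given the earlier ones, is marked with probability at most $5/L$.

If the final set has $\|W_S\|>L\|W_J\|$, then by monotonicity this held at the start of every round. Each unmarked round then deleted an index outside $J$, and there are at most $k/10$ such indices. Hence at least $\lfloor k/4\rfloor-k/10\ge 3k/20-1\ge k/20$ rounds were marked. By Fact~\ref{fact:rare}, this has probability at most $e^{-k}/2$.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on bucket means that satisfy Assumption~\ref{asp:good}, fix the set $J$, and apply Lemma~\ref{lem:filter}. By Lemma~\ref{lem:good}, the assumption and the bound $\|W_S\|\le L\|W_J\|$ both hold except with probability $e^{-k}\le\delta$.

Since $\ip{Z_i-Z_j}{v}^2\le2\ip{Z_i-\mu}{v}^2+2\ip{Z_j-\mu}{v}^2$, the assumption gives $\|W_J\|\le4k^2\rho^2$. The final set has $|S|\ge k/2$, so $H=S\cap J$ has $|H|\ge2k/5$. For every unit $v$, Jensen's inequality gives
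\begin{align*}
\ip{\mu_S-\mu_H}{v}^2&\le\frac1{|S||H|}\sum_{i\in S,\,j\in H}\ip{Z_i-Z_j}{v}^2\le\frac{5\|W_S\|}{k^2}\le20L\rho^2,\\
\ip{\mu_H-\mu}{v}^2&\le\frac1{|H|}\sum_{j\in H}\ip{Z_j-\mu}{v}^2\le\frac52\rho^2 .
\end{align*}
Thus $\|\widehat\mu-\mu\|\le5\sqrt L\,\rho$. From $k\le1+3600\log(1/\delta)$ and $\|\Sigma\|\le\Tr(\Sigma)$, we get $\rho\le60\sqrt{2L}\,r_\delta$. This proves the error bound with $C=500L$.

We turn to the running time. Step~2 takes time $O(nd)$. Because
\[
W_S=2|S|\sum_{i\in S}(Z_i-\mu_S)(Z_i-\mu_S)^T,
\]
we can test whether $W_S=0$, or multiply a vector by $W_S$, in time $O(kd)$. So step~3(a) takes time $O(kd\log(2d))$. For step~3(b), compute $s_i=\ip{Z_i-\mu_S}{v}$ for $i\in S$. These numbers sum to zero, so
\[
\sum_{j\in S}(s_i-s_j)^2=|S|s_i^2+\sum_{j\in S}s_j^2 .
\]
Draw $i$ in proportion to this quantity, and then $j$ in proportion to $(s_i-s_j)^2$. This takes time $O(kd)$ in all. There are at most $k/4$ rounds, so the total time is $O(nd+k^2d\log(2d))$.
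\end{proof}

\section{Conclusion and Discussion}\label{sec:final}

We have derived fast sub-gaussian mean estimation from two sequential processes. One builds a good set and rarely rejects a point. The other deletes pairs and rarely wastes a round. In both, each step errs with a small constant probability, and the same union bound turns this into exponential confidence.

We close with two questions. First, our constant $C$ is large, and we do not know how well \textsc{PairFilter} actually performs. Second, the algorithm removes only two points per eigenvector, so its running time improves on that of \citet{LLVZ} by logarithmic factors at most. Can many pairs be removed at once, so as to beat $k^2d$, with an equally short analysis?

\appendix

\section{Technical facts}\label{apx:facts}

\begin{proof}[Proof of Fact~\ref{fact:rare}]
Let $j=\lceil k/20\rceil$. By successive conditioning, any $j$ prescribed steps are all marked with probability at most $(5/L)^j\le e^{-3k}$. There are at most $2^k$ ways to choose the steps, and $2^ke^{-3k}\le e^{-k}/2$.
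\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:power}]
Rescale $W$ so that its eigenvalues are $1=\lambda_1\ge\dots\ge\lambda_d\ge0$, and write $g$ in an orthonormal eigenbasis. Then $v^TWv=\sum_j\lambda_j^{2q+1}g_j^2\ge g_1^2$, which is positive almost surely. Treating $\lambda_j\ge1/2$ and $\lambda_j<1/2$ separately gives
\[
\|v\|^2=\sum_j\lambda_j^{2q}g_j^2\le2\,v^TWv+4^{-q}\|g\|^2 .
\]
The standard Gaussian density is below $1/2$, so $\Pr(|g_1|<1/L)\le1/L$. By Markov's inequality, $\Pr(\|g\|^2>Ld)\le1/L$. Outside these two events, $4^{-q}\|g\|^2\le L^{-2}\le g_1^2\le v^TWv$, and so $\|v\|^2\le3\,v^TWv$.
\end{proof}

\begin{remark}\label{rem:const}
Suppose $k=\lceil3600\log(1/\delta)\rceil\le n$, and take $L=1500$. In the proof of Fact~\ref{fact:rare}, bound the number of choices by $\binom kj\le(20e)^j$ instead of $2^k$. The failure probability becomes $(100e/L)^j\le(2e)^{-j}\le\delta/2$. All the proofs then hold as written, with $\delta$ in place of $e^{-k}$.
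\end{remark}

\end{document}
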